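\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rr}{\mathbb R}
\newcommand{\zz}{\mathbb Z}
\newcommand{\cd}{\mathcal D}
\newcommand{\cf}{\mathcal F}
\newcommand{\cg}{\mathcal G}
\newcommand{\ci}{\mathcal I}
\newcommand{\cq}{\mathcal Q}
\newcommand{\crz}{\mathcal R}
\newcommand{\md}{\mathcal M_{\mathcal D}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{\it Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large An explicit dyadic grid and its applications on $ax+b$\,--groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}\quad
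Let $S=\rr^n\rtimes\rr$ be an $ax+b$--group with right Haar measure $\rho$.
Liu, Vallarino and Yang [Math. Z. 270 (2012), 515--529] showed by a recursive
construction that $S$ carries a dyadic grid made of the Calder\'on--Zygmund
sets of Hebisch and Steger. In this paper, we define such a grid by a single
formula and derive its properties from one elementary estimate on dyadic
intervals. Moreover, every set of this grid splits into children of equal
measure. For completeness, we deduce the Fefferman--Stein inequality and the
complex interpolation theorem for $H^1$ and $\BMO$ on $S$.

\section{Introduction}

Let $n\ge1$. The {\it $ax+b$--group} $S$ is the set $\rr^n\times\rr$ with the
multiplication
$$(x,t)\cdot(x',t')\equiv(x+e^tx',\,t+t').$$
The left-invariant metric $e^{-2t}|dx|^2+dt^2$ induces the {\it hyperbolic
distance} $d$ on $S$, and $d\rho\equiv dx\,dt$ is a {\it right Haar measure}.
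The measure of a ball grows exponentially with its radius. Hence $(S,d,\rho)$
is not doubling, and the dyadic cubes of Christ \cite{c} are not available on it.

Following work of Giulini and Sj\"ogren \cite{gs}, Hebisch and Steger
\cite{hs} built a theory of singular integrals on $(S,d,\rho)$ from the
so-called Calder\'on--Zygmund sets. These are products $Q\times I$ of a dyadic
cube and an interval, where the side length $\ell(Q)$ lies in a range determined
by $I$ (see Definition \ref{d2.1} below). Vallarino \cite{va} used the same sets
to define spaces $H^1$ and $\BMO$.

The main theorem of Liu, Vallarino and Yang \cite[Theorem 3.1]{lvy} provides a
nested sequence $\{\cd_j\}_{j\in\zz}$ of partitions of $S$ into
Calder\'on--Zygmund sets, in which parents and children have comparable measures.
They applied it to obtain a Fefferman--Stein inequality and to identify complex
interpolation spaces. Their construction rests on the splitting lemma of
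\cite{hs} and on a second lemma, which gives three ways of enlarging a set.
In each of two half-spaces, they grow an increasing chain of sets, translate
its members to fill strips, and subdivide each remaining strip a suitable
number of times. A further recursion produces the negative generations.

De Mari, Levi, Monti and Vallarino \cite[Section 3]{dlmv} extended this scheme
to flow measures on solvable extensions of stratified groups. They alternate
upward and downward enlargements along one chain, and they too need both a
splitting lemma and an enlargement lemma. More recently, Bernardelli and Liu
\cite{bli} used products of cubes and dyadic intervals on Damek--Ricci spaces
to verify axioms due to Conde Alonso, Martini and Vallarino. As stated in
\cite[Theorem 1.1]{bli}, these axioms ask for children and for an exhausting
sequence, rather than for partitions of the whole space.

In this paper, we prove the theorem of \cite{lvy} by writing the grid down
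(see Theorem \ref{t3.1} below). For a dyadic interval $I$, let $\widehat I$ be
its parent, and let $a(I)$ be the lower bound that the definition of a
Calder\'on--Zygmund set $Q\times I$ imposes on $\ell(Q)$. The $j$-th generation
consists of all products of a dyadic cube $Q$ and a dyadic interval $I$ such that
$$\ell(Q)\,|I|=2^j\qquad\text{and}\qquad a(I)\le\ell(Q)<2a(\widehat I).$$
The reason for this choice is that $\ell(Q)|I|$ is halved whether one bisects
$Q$ or $I$. The generation of a set can therefore be read off from the set
itself, and the two inequalities become a stopping condition on $I$ alone.
No initial set, enlargement or recursion is needed. Both half-spaces and all
$j\in\zz$ are treated at once, and the proof quotes no earlier result, not even
the splitting lemma.

Two of the ingredients are known. The alternative of bisecting either $Q$ or $I$
comes from \cite{hs}. The idea of attaching to a dyadic interval the horizontal
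scales between its own and that of its parent appears, for more general solvable
groups, in Hebisch \cite[proof of Theorem 2.1]{h}. There the horizontal factors
are overlapping balls, and the resulting family serves a covering argument.
What we add is the grading by $\ell(Q)|I|$, together with the exact range of
side lengths that makes each generation a partition.

The proof of the main theorem is complete at the end of Section \ref{s3}.
Sections \ref{s4} and \ref{s5} recover the two applications mentioned above,
with the details left out in \cite{lvy}. The methods of those two sections are
classical, and we claim no novelty for them.

We close with some notation. We write $L^p$ for $L^p(S,\rho)$, $\chi_E$ for the
characteristic function of $E$, and
$\av fE\equiv\rho(E)^{-1}\int_Ef\,d\rho$. The symbol $A\lesssim B$ stands for
$A\le CB$, where $C$ depends only on $n$ and on the exponents involved.

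\section{Preliminaries}\label{s2}

Let $\cq$ be the family of {\it dyadic cubes} $2^k(m+[0,1)^n)$, with $k\in\zz$
and $m\in\zz^n$, and let $\ci$ be the corresponding family of {\it dyadic
intervals} of $\rr$. For $I\in\ci$, we denote by $|I|$ its length and by
$\widehat I$ the dyadic interval of length $2|I|$ that contains it.
The following definition is that of \cite{hs}, in the form used in \cite{lvy}.

\begin{definition}\label{d2.1}
The family $\crz$ of {\it Calder\'on--Zygmund sets} consists of the products
$Q\times[t-r,t+r)$, with $Q\in\cq$, $t\in\rr$ and $r>0$, for which
\begin{align*}
e^{t+2}r&\le\ell(Q)<e^{t+8}r&&\text{when } r<1,\\
e^{t+2r}&\le\ell(Q)<e^{t+8r}&&\text{when } r\ge1.
\end{align*}
\end{definition}

For $I=[t-r,t+r)$, we give the lower bound a name:
$$a(I)\equiv\begin{cases}e^{t+2}r&\text{if } r\le1,\\
e^{t+2r}&\text{if } r\ge1.\end{cases}$$
The two expressions agree at $r=1$. With this notation, for $Q\in\cq$,
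\begin{equation}\label{2.1}
Q\times I\in\crz\quad\Longleftrightarrow\quad
a(I)\le\ell(Q)<e^{6\max\{1,r\}}a(I).
\end{equation}
The next lemma is the only estimate needed for the construction.

\begin{lemma}\label{l2.1}
If $I=[t-r,t+r)\in\ci$, then
$a(I)\le a(\widehat I)\le e^{3\max\{1,r\}}a(I)$.
\end{lemma}

\begin{proof}
The interval $\widehat I$ has center $t\pm r$ and half-length $2r$. Since $r$
is a power of $2$, either $r\le1/2$ or $r\ge1$. The ratio $a(\widehat I)/a(I)$
equals $2e^{\pm r}\in[2e^{-1/2},2e^{1/2}]\subset[1,e^3]$ in the first case, and
$e^{2r\pm r}\in[1,e^{3r}]$ in the second.
\end{proof}

\section{An explicit dyadic grid on $(S,d,\rho)$}\label{s3}

The following statement contains \cite[Theorem 3.1]{lvy}. There, (iv) asks only
that $2^{-n}\rho(R)\le\rho(R_i)\le\frac23\rho(R)$.

\begin{theorem}\label{t3.1}
For $j\in\zz$, let
\begin{equation}\label{3.1}
\cd_j\equiv\big\{Q\times I:\ Q\in\cq,\ I\in\ci,\ \ \ell(Q)|I|=2^j,\ \
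a(I)\le\ell(Q)<2a(\widehat I)\big\}.
\end{equation}
Then $\cd_j\subset\crz$ for every $j$, and the following hold:
\begin{itemize}
\item[(i)] each point $z\in S$ lies in exactly one member $R_j^z$ of $\cd_j$;
\item[(ii)] if $j\le m$, then each $R\in\cd_j$ is either contained in or
disjoint from each $R'\in\cd_m$;
\item[(iii)] each $R\in\cd_j$ is contained in exactly one
$\widehat R\in\cd_{j+1}$, and $\rho(\widehat R)\le2^n\rho(R)$;
\item[(iv)] each $R\in\cd_j$ is a disjoint union of sets
$R_1,\dots,R_k\in\cd_{j-1}$, where $k\in\{2,2^n\}$ and $\rho(R_i)=\rho(R)/k$
for all $i$;
\item[(v)] for each $z\in S$, $\rho(R_j^z)$ tends to $0$ as $j\to-\infty$ and
to $\infty$ as $j\to\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
Since $2<e^3$, Lemma \ref{l2.1} gives $2a(\widehat I)<e^{6\max\{1,r\}}a(I)$ for
every $I\in\ci$ of half-length $r$. Hence $\cd_j\subset\crz$ by \eqref{2.1}.

To prove (i), put $w(I)\equiv|I|\,a(I)$. When $\ell(Q)|I|=2^j$, multiplication
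by $|I|$ shows that the inequalities in \eqref{3.1} are equivalent to
\begin{equation}\label{3.2}
w(I)\le2^j<w(\widehat I).
\end{equation}
Let $z=(x,s)$. By Lemma \ref{l2.1}, $w(\widehat I)\ge2w(I)>0$, so $w$ increases
strictly from $0$ to $\infty$ along the doubly infinite chain of dyadic
intervals containing $s$. Thus exactly one interval $I$ of this chain satisfies
\eqref{3.2}. As $2^j/|I|$ is a power of $2$, exactly one dyadic cube of this
side length contains $x$. This proves (i).

To prove (iv), let $R=Q\times I\in\cd_j$.

{\it Case 1:} $\ell(Q)\ge2a(I)$. Each of the $2^n$ dyadic cubes $Q'\subset Q$
of side length $\ell(Q)/2$ satisfies
$$a(I)\le\ell(Q')<2a(\widehat I).$$
Since $\ell(Q')|I|=2^{j-1}$, we have $Q'\times I\in\cd_{j-1}$.

{\it Case 2:} $\ell(Q)<2a(I)$. Each of the two halves $J$ of $I$ has
$\widehat J=I$, so Lemma \ref{l2.1} gives
$$a(J)\le a(I)\le\ell(Q)<2a(I)=2a(\widehat J).$$
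Since $\ell(Q)|J|=2^{j-1}$, we have $Q\times J\in\cd_{j-1}$.

In both cases the pieces have equal measure, because $\rho$ is the Lebesgue
measure. This proves (iv).

The other properties follow from these two. By (iv), each member of $\cd_m$ is
a union of members of the partition $\cd_j$ whenever $j\le m$, which gives (ii).
A set $R\in\cd_j$ meets some member of the partition $\cd_{j+1}$ and is then one
of its $2$ or $2^n$ equal pieces, which gives (iii). In particular,
$\rho(R_{j+1}^z)\ge2\rho(R_j^z)$ for all $j$, which gives (v).
\end{proof}

\begin{remark}\label{r3.1}
\begin{itemize}
\item[(i)] The downward enlargement in \cite[Lemma 2.3(iii)]{lvy} triples the
measure. As written, the construction there thus yields $\max\{3,2^n\}$ in place
of $2^n$ in the measure bounds of (iii) and (iv). The grid \eqref{3.1} attains
the stated constant for $n=1$ as well. In that case, all sets of $\cd_j$ have
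measure exactly $2^j$.
\item[(ii)] The sets $R_j^z=Q_j\times I_j$ shrink to $z=(x,s)$ as $j\to-\infty$.
Indeed, $w(I_j)\le2^j$ forces $|I_j|\to0$, and Definition \ref{d2.1} gives
$\ell(Q_j)<e^{s+9}|I_j|$ as soon as $|I_j|\le1$.
\end{itemize}
\end{remark}

\section{Maximal functions on the grid}\label{s4}

With the grid $\cd\equiv\bigcup_j\cd_j$ at hand, the Euclidean arguments of
\cite{fs} and \cite[Chapter IV, Section 3]{st} apply, as was observed in
\cite{lvy}.

\begin{definition}
For a locally integrable function $f$ and $z\in S$, let
$$\md f(z)\equiv\sup_{z\in R\in\cd}\av{|f|}R,\qquad
f^\sharp_\cd(z)\equiv\sup_{z\in R\in\cd}\av{|f-\av fR|}R.$$
For $\alpha>0$, let $\Omega_\alpha\equiv\{\md f>\alpha\}$, and let $\cf_\alpha$
be the family of sets that are maximal under inclusion among those $R\in\cd$
with $\av{|f|}R>\alpha$.
\end{definition}

\begin{lemma}\label{l4.1}
If $f\in L^1$ or $\rho(\Omega_\alpha)<\infty$, then $\Omega_\alpha$ is the
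disjoint union of the sets $R\in\cf_\alpha$. These sets satisfy
$\av{|f|}{\widehat R}\le\alpha<\av{|f|}R\le2^n\alpha$.
\end{lemma}

\begin{proof}
Under either hypothesis, the sets $R\in\cd$ with $\av{|f|}R>\alpha$ have
uniformly bounded measure. By Theorem \ref{t3.1}(v), each of them lies in a
maximal one, and distinct maximal ones are disjoint by Theorem \ref{t3.1}(ii).
The inequalities follow from maximality and Theorem \ref{t3.1}(iii).
\end{proof}

Summing over $\cf_\alpha$ gives
\begin{equation}\label{4.1}
\rho(\Omega_\alpha)\le\alpha^{-1}\|f\|_{L^1}.
\end{equation}
By the Marcinkiewicz theorem, $\md$ is bounded on $L^p$ for $p\in(1,\infty]$.
By Remark \ref{r3.1}(ii), $\av f{R_j^z}\to f(z)$ as $j\to-\infty$ when $f$ is
continuous. By \eqref{4.1}, density and localization, the same holds almost
everywhere for every locally integrable $f$. In particular, $|f|\le\md f$
almost everywhere.

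\begin{proposition}\label{p4.2}
If $f$ is locally integrable, $\alpha,c>0$ and $b\in(0,1)$, then
$$\rho\big(\Omega_\alpha\cap\{f^\sharp_\cd\le c\alpha\}\big)
\le\frac{2^nc}{1-b}\,\rho(\Omega_{b\alpha}).$$
\end{proposition}

\begin{proof}
We may assume that $\rho(\Omega_{b\alpha})<\infty$. The set on the left is then
covered by those $R\in\cf_{b\alpha}$ which contain a point where
$f^\sharp_\cd\le c\alpha$. Fix such an $R$ and put
$g\equiv(f-\av f{\widehat R})\chi_R$, so that
$\|g\|_{L^1}\le c\alpha\rho(\widehat R)\le2^nc\alpha\rho(R)$. Each
$z\in R\cap\Omega_\alpha$ lies in some $R'\in\cd$ with $\av{|f|}{R'}>\alpha$,
and $R'\subset R$ by maximality. Since $|\av f{\widehat R}|\le b\alpha$, it
follows that $\md g(z)>(1-b)\alpha$. By \eqref{4.1} applied to $g$,
$\rho(R\cap\Omega_\alpha)\le2^nc\rho(R)/(1-b)$. It remains to sum over $R$.
\end{proof}

\begin{corollary}\label{c4.3}
Let $0<p_0\le p<\infty$. If $f$ is locally integrable and $\md f\in L^{p_0}$, then
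$$\|f\|_{L^p}\le\|\md f\|_{L^p}\lesssim\|f^\sharp_\cd\|_{L^p}.$$
\end{corollary}

\begin{proof}
For $N>0$, the integral
$J_N\equiv\int_0^Np\alpha^{p-1}\rho(\Omega_\alpha)\,d\alpha$ is finite because
$\md f\in L^{p_0}$. Proposition \ref{p4.2} with $b=1/2$ gives
$$J_N\le c^{-p}\|f^\sharp_\cd\|_{L^p}^p+2^{n+1+p}c\,J_N.$$
Take $c=2^{-n-p-2}$, absorb the last term, and let $N\to\infty$.
\end{proof}

\section{Complex interpolation with $H^1$ and $\BMO$}\label{s5}

We recall the spaces of \cite{va}. An {\it atom} is a function with integral
zero which vanishes outside some $R\in\crz$ and is bounded in modulus by
$1/\rho(R)$. The space $H^1\subset L^1$ consists of the sums
$\sum_i\lambda_ia_i$, where the $a_i$ are atoms and $\sum_i|\lambda_i|<\infty$.
The norm is the infimum of $\sum_i|\lambda_i|$ over all such representations.
The space $\BMO$ consists of the locally integrable functions $f$ with
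$$\|f\|_{\BMO}\equiv\sup_{R\in\crz}\av{|f-\av fR|}R<\infty,$$
modulo those for which this supremum vanishes. The latter are the functions
that are constant on $O\times\rr$ for each orthant $O$ of $\rr^n$. No nonzero
function of this kind lies in $L^p$ with $p<\infty$, so we may view these $L^p$
and $\BMO$ inside the same quotient of $L^1_{\rm loc}$.

For a Banach couple $(A_0,A_1)$ and $\theta\in(0,1)$, let $(A_0,A_1)_{[\theta]}$
be Calder\'on's complex interpolation space. Besides its definition, we use
three standard facts \cite[Theorems 4.1.2, 4.2.2 and 5.1.1]{bl}:
\begin{itemize}
\item[(a)] $(A_0,A_1)_{[\theta]}$ is a Banach space, and a linear map of norm at
most $C$ from $A_i$ to $B_i$, for $i=0,1$, has norm at most $C$ from
$(A_0,A_1)_{[\theta]}$ to $(B_0,B_1)_{[\theta]}$;
\item[(b)] $A_0\cap A_1$ is dense in $(A_0,A_1)_{[\theta]}$;
\item[(c)] $(L^{p_0},L^{p_1})_{[\theta]}=L^p$ if $1\le p_0<p_1\le\infty$ and
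$\frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1}$.
\end{itemize}

The next result is \cite[Theorem 5.1]{lvy}. For (i), we linearize the sharp
function as in \cite{fs}. For (ii), which \cite{lvy} obtains from the duality of
$H^1$ and $\BMO$, we use instead the classical decomposition of a function along
the level sets of its maximal function; compare \cite{cw,jj}.

\begin{theorem}\label{t5.1}
Let $\theta\in(0,1)$, $\frac1p=\frac{1-\theta}2$ and $\frac1q=1-\frac\theta2$.
Then, with equivalent norms,
\begin{itemize}
\item[(i)] $(L^2,\BMO)_{[\theta]}=L^p$;
\item[(ii)] $(H^1,L^2)_{[\theta]}=L^q$.
\end{itemize}
\end{theorem}

\begin{proof}
Call the two interpolation spaces $X$ and $Y$. The natural maps
$L^\infty\to\BMO$ and $H^1\to L^1$ are bounded, so (a) and (c) give continuous
inclusions $L^p\subset X$ and $Y\subset L^q$.

For (i), it suffices by (b) to show that $\|f\|_{L^p}\lesssim\|f\|_X$ when
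$f\in L^2\cap\BMO$. Let $\cg\subset\cd$ be finite. Choose disjoint measurable
sets $E_R\subset R$ and measurable functions $\eta_R$ with $|\eta_R|\le1$ such
that the linear operator
$$Tg\equiv\sum_{R\in\cg}\av{(g-\av gR)\eta_R}R\,\chi_{E_R}$$
satisfies $Tf=\max_{R\in\cg}\av{|f-\av fR|}R\,\chi_R$. For every $g$, we have
$|Tg|\le g^\sharp_\cd\le\min\{2\md g,\|g\|_{\BMO}\}$. Thus $T$ is bounded on
$L^2$ and from $\BMO$ to $L^\infty$, with bounds independent of $f$ and $\cg$.
By (a) and (c), $\|Tf\|_{L^p}\lesssim\|f\|_X$. Letting $\cg$ increase to the
countable family $\cd$, we obtain $\|f^\sharp_\cd\|_{L^p}\lesssim\|f\|_X$.
Now (i) follows from Corollary \ref{c4.3} with $p_0=2$.

For (ii), let $\|f\|_{L^q}=1$. For $k\in\zz$ and $K\subset\zz$, put
$U_k\equiv\Omega_{2^k}$ and $\sigma_K\equiv\sum_{k\in K}2^{kq}\rho(U_k)$. Then
$\sigma_\zz\lesssim\|\md f\|_{L^q}^q\lesssim1$. Let $g_k$ equal $\av fR$ on each
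$R\in\cf_{2^k}$ and equal $f$ outside $U_k$. By Lemma \ref{l4.1} and the bound
$|f|\le\md f$, we have $|g_k|\le2^{n+k}$ almost everywhere. Also $g_k(z)=f(z)$
as soon as $2^k\ge\md f(z)$. Hence the functions $h_k\equiv g_{k+1}-g_k$ satisfy
$$f=\sum_{k\in\zz}h_k\quad\text{and}\quad|h_k|\lesssim2^k\chi_{U_k}
\qquad\text{almost everywhere}.$$
Each member of $\cf_{2^{k+1}}$ lies in a member of $\cf_{2^k}$, so $h_k$ has
integral zero on each $R\in\cf_{2^k}$. Therefore
$\|h_k\|_{H^1}\lesssim2^k\rho(U_k)$.

For a finite set $K\subset\zz$, consider the entire function
$$F(\zeta)\equiv e^{(\zeta-\theta)^2}\sum_{k\in K}2^{kq(\theta-\zeta)/2}h_k.$$
It takes values in $H^1\cap L^2$ and vanishes at infinity in the strip
$0\le\Re\zeta\le1$. Since $q\theta/2=q-1$, for all $y\in\rr$ we have
$\|F(iy)\|_{H^1}\lesssim\sigma_K$ and
$$|F(1+iy)|\lesssim\sum_{k\in K}2^{kq/2}\chi_{U_k}
\lesssim\max_{k\in K}2^{kq/2}\chi_{U_k},$$
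whence $\|F(1+iy)\|_{L^2}^2\lesssim\sigma_K$. By the definition of $Y$,
$$\Big\|\sum_{k\in K}h_k\Big\|_Y=\|F(\theta)\|_Y\lesssim\sigma_K+\sigma_K^{1/2}.$$
As $\sigma_\zz\lesssim1$, the series $\sum_kh_k$ satisfies the Cauchy criterion
in $Y$, and its sum has norm $\lesssim1$. This sum is $f$, because $Y$ embeds
continuously in $L^q$. This proves (ii).
\end{proof}

\end{document}
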